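# On the matrices that are close to a nilpotent matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, uniformly in $n$, the complex $n\times n$ matrices that are close in operator norm to a nilpotent matrix. The criterion is a Jensen inequality for the regularized determinant of $z-A$, tested against functions that are subharmonic on the pseudospectrum. This is a finite-dimensional counterpart of the Apostol–Foiaş–Voiculescu theorem.

## 1. Introduction

The long-time behaviour of a linear system $x_{t+1}=Ax_t$ is decided by the eigenvalues of $A$, yet for a large matrix these can be very fragile. The pseudospectrum records where a small perturbation can move a single eigenvalue [21]. It does not tell where the eigenvalues can be moved *simultaneously*. We study the extreme instance of this problem, in which all of them are to be moved to the origin. Thus we ask when
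$$d(A):=\min\{\|A-N\|:\ N\in\mathbb C^{n\times n},\ N^n=0\}$$
is small. For fixed $n$ and $\|A\|\le1$ this happens exactly when the eigenvalues are small. The problem is to find a criterion that is uniform in $n$.

In infinite dimensions the question grew out of Halmos's seventh problem [9]. Herrero solved it for normal operators [10], and Apostol, Foiaş and Voiculescu solved it in general [1]. An operator is a norm limit of nilpotents if and only if its spectrum and essential spectrum are connected and contain $0$, and all its semi-Fredholm indices vanish. Spectral conditions of this kind cannot suffice for matrices, since the normalized trace is norm continuous and vanishes on nilpotents. Herrero [11] developed this obstruction in connection with Williams's question on the closure of the block-diagonal nilpotent operators.

For matrices, precise information has been available in special cases. Hermitian matrices of norm one can be close to nilpotents [14], and the smallest possible distance is asymptotic to $\pi/(2\log n)$ [8]; see also [24]. The distance from the nonzero projections to the nilpotents was determined in [16, 17], and further estimates are collected in [12]. Skoufranis [18] gave examples and tracial obstructions for normal elements of AF algebras. Very recently, the distance to the nilpotents was shown to be at most the spectral radius in every $C^*$-algebra [22, 23]; for matrices this bound follows from the Schur form. To our knowledge, no necessary and sufficient condition that is uniform in $n$ has been published, even for normal matrices.

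We give such a condition for all matrices. Following Girko [7] and Brown [4], we describe $A$ through the singular values $s_i(z-A)$ and set
$$\phi_{A,\eta}(z):=\sum_{i=1}^n\log\max\{s_i(z-A),\eta\}.\tag{1.1}$$
The Riesz measure $\mu_{A,\eta}$ of this function is a regularized eigenvalue counting measure. Theorem 2.2 says that $d(A)$ is small if and only if, for some small $\epsilon$,
$$\frac1n\int\max_{|w|\le\epsilon}f(z+w)\,d\mu_{A,\epsilon}(z)\ \ge\ f(0)\tag{1.2}$$
for every $f$ that is subharmonic near the $2\epsilon$-pseudospectrum. We assume neither normality nor the existence of a limiting distribution, and the nilpotent matrix has the same size as $A$.

The proof has to overcome two difficulties. First, (1.2) is not a statement about weak limits. The function $f$ may vanish near most of the eigenvalues and be huge near a few of them, so different parts of the spectrum matter on incomparable scales (Remark 2.7). Errors of order $o(n)$, or even $\log n$, are therefore too large. We reduce (1.2) to finitely many test functions by a sup-convolution with variable radius, a device due to Caffarelli [5]. We then pass from $\mu_{A,\eta}$ to the true eigenvalues of a nearby matrix with an error $O(1)$. This step is a deterministic substitute for Śniady's random regularization [19], and it adapts the floating variable argument of Beck and Fiala [3] to plurisubharmonic functions.

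Second, nilpotency amounts to $n$ exact equations, and we have no control on the upper triangular part of the Schur form. We move $A$ inside its isospectral set until its resolvent is exponentially large on a suitable region. Here the main input is Klartag's waist inequality for holomorphic maps [15]. A $\bar\partial$ argument in the spirit of the corona problem [13] then solves the equations by an exponentially small perturbation. Parts of the pseudospectrum that carry very few eigenvalues are crossed by an induction in which the dimension doubles at each step.

### Notations and conventions

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. Singular values are ordered as $s_1\ge\dots\ge s_n$. We put $\chi_A(z)=\det(z-A)$, write $\operatorname{adj}$ for the adjugate and $\Lambda^j$ for exterior powers. Thus $\|\Lambda^jA\|=s_1\cdots s_j$ and $\|\operatorname{adj}A\|=\|\Lambda^{n-1}A\|$. The pseudospectrum is $\sigma_\eta(A)=\{z:s_n(z-A)\le\eta\}$.

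The open $\delta$-neighbourhood of a set $F\subset\mathbb C$ is $F^\delta$, and $M_\delta f(z)=\max_{|w|\le\delta}f(z+w)$. The Laplacian is normalized by $\Delta\log|z|=\delta_0$. Integrals without a measure are taken with respect to area. We denote by $\omega_r$ the uniform probability measure on $|z|=r$, and by $\theta_r$ a smooth radial probability density supported in $|z|\le r$. For probability measures, $W_\infty\le\delta$ means that there is a coupling which moves no point by more than $\delta$. Constants $c,C>0$ may change from line to line and never depend on the size of a matrix.

## 2. Main result and the proof ingredients

### 2.1. Statement of the main result

For $\eta>0$ we have $\phi_{A,\eta}(z)=\max_j\big(\log\|\Lambda^{n-j}(z-A)\|+j\log\eta\big)$, so this function is subharmonic. Hence $\mu_{A,\eta}:=\Delta\phi_{A,\eta}$ is a positive measure of mass $n$, supported in $\sigma_\eta(A)$. For $\eta=0$ it is the eigenvalue counting measure.

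**Definition 2.1.** A matrix $A$ satisfies $J(\epsilon)$ if $0\in\sigma_\epsilon(A)$ and (1.2) holds for every continuous subharmonic function $f$ on a neighbourhood of $\sigma_{2\epsilon}(A)$.

**Theorem 2.2.** *There is an absolute constant $c>0$, and for every $0<\epsilon\le1/10$ there is $\delta(\epsilon)>0$, such that the following hold for all $n$ and all $A\in\mathbb C^{n\times n}$ with $\|A\|\le1$.*

*(i) If $d(A)\le c\epsilon^3$, then $A$ satisfies $J(\epsilon)$.*

*(ii) If $A$ satisfies $J(\delta)$ for some $0<\delta\le\delta(\epsilon)$, then $d(A)\le\epsilon$.*

Condition $J(\epsilon)$ depends only on the empirical distributions of the singular values of the matrices $z-A$. Hence nothing is gained by amplifying $A$.

**Corollary 2.3.** *For every $\epsilon>0$ there is $\delta>0$ such that $\|A\|\le1$ and $d(A\otimes I_r)\le\delta$, for some $r$, imply $d(A)\le\epsilon$. The same holds with $A\otimes I_r$ replaced by any matrix $B$ such that $z-A$ and $z-B$ have the same empirical singular value distribution for all $z$.*

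For a compactly supported probability measure $\nu$ put
$$P_\nu(z)=\int\log|z-w|\,d\nu(w),\qquad u_\nu(z)=P_\nu(z)-\log|z|.$$
We call $\nu$ a *Jensen measure for a compact set $F\ni0$* if $u_\nu\ge0$ on $\mathbb C\setminus\{0\}$ and $u_\nu=0$ outside $F$; see [6]. In that case $\int f\,d\nu\ge f(0)$ for all $f$ subharmonic near $F$.

**Corollary 2.4.** *Let $\|A\|\le1$. If the empirical eigenvalue distribution of $A$ is within $W_\infty$-distance $\delta=\delta(\epsilon)$ of a Jensen measure for $\sigma_\delta(A)$, then $d(A)\le\epsilon$. Conversely, if $A$ is normal and $d(A)\le c\epsilon^3$, then this distribution is within $W_\infty$-distance $2\epsilon$ of a Jensen measure for $\sigma_{2\epsilon}(A)$.*

**Corollary 2.5.** *Let $(x_{ij})_{i,j\ge1}$ be i.i.d. real or complex variables with mean zero, variance one and finite fourth moment, and let $X_n=n^{-1/2}(x_{ij})_{i,j\le n}$. Then $d(X_n)\to0$ almost surely.*

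Since Theorem 2.2 is uniform in $n$, applying it to each block gives the following.

**Corollary 2.6.** *A contraction $T$ on a separable Hilbert space is a norm limit of orthogonal direct sums of nilpotent matrices if and only if, for every $0<\epsilon\le 1/10$, there are finite rank orthogonal projections with $\sum P_k=I$ such that $\|T-\sum P_kTP_k\|\le\epsilon$ and every block $P_kTP_k$ satisfies $J(\epsilon)$.*

**Remark 2.7.** The limiting spectrum and the limiting eigenvalue distribution do not determine whether $d(A)\to0$. Squaring the Hermitian examples of [8, 14] gives positive matrices of norm one with $d(A)\to0$. Their spectra fill $[0,1]$ and their eigenvalue distributions tend to $\delta_0$. The matrices $0_N\oplus\operatorname{diag}(1/m,2/m,\dots,1)$ with $N\gg m\gg1$ have the same two limits, but they stay away from the nilpotents.

To see this, let $p(z)=-(z-\frac15)(z-\frac25)$. Put $f=\max(0,\operatorname{Re}p)$ for $\operatorname{Re}z\le\frac3{10}$, and $f=\operatorname{Re}p$ otherwise. Then $f$ is subharmonic, vanishes near $0$, and has $\int_0^1f(x)\,dx<0$. So (1.2) fails for a fixed small $\epsilon$ and all large $m$.

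### 2.2. Proof ingredients

The function $u_{A,\eta}:=\phi_{A,\eta}-\phi_{A,0}$ is supported in $\sigma_\eta(A)$, increases with $\eta$, and is at least $\log_+(\eta\|(z-A)^{-1}\|)$. For $g\in C^2$ near $\sigma_\eta(A)$, Girko's formula takes the form
$$\int g\,d\mu_{A,\eta}=\int g\,d\mu_{A,0}+\int u_{A,\eta}\,\Delta g.\tag{2.1}$$
In particular, the left side increases with $\eta$ when $g$ is subharmonic. Mirsky's inequality for singular values gives
$$|\phi_{A,\eta}(z)-\phi_{B,\eta}(z)|\le\|A-B\|_1/\eta.\tag{2.2}$$

We use two consequences of the Schur form throughout. The eigenvalues can be placed on the diagonal in any order. They can also be moved simultaneously, each by at most $\epsilon$, by a perturbation of norm at most $\epsilon$. If $T$ is block triangular with diagonal blocks $T_i$, then a suitable minor shows that
$$\|\Lambda^{\sum k_i}T\|\ge\prod_i\|\Lambda^{k_i}T_i\|.\tag{2.3}$$

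**Theorem 2.8** (Klartag [15, Corollary 1.2]). *Let $1\le k\le N$, let $F:\mathbb C^N\to\mathbb C^k$ be holomorphic with $F(0)=0$, and let $\xi$ be a standard Gaussian vector in $\mathbb C^N$. Then for every $r>0$,*
$$\mathbf P\big(\operatorname{dist}(\xi,F^{-1}(0))\le r\big)\ge\mathbf P\big(\operatorname{dist}(\xi,\mathbb C^{N-k})\le r\big).$$

The next two propositions are proved in the appendix. Put $\varsigma(Y)=\min\{1,\inf_zs_{n-1}(z-Y)\}$.

**Proposition 2.9.** *There are absolute constants $c_1,C,n_0$ with the following property. Let $A\in\mathbb C^{n\times n}$, $n\ge n_0$, $\|A\|\le3$ and $1/n\le\rho\le1$. Then there is $Y$ with $\chi_Y=\chi_A$, $\|Y-A\|\le C\rho$ and $\varsigma(Y)\ge n^{-C}$, such that for all $|z|\le6$ and $0\le j\le n$,*
$$\|\operatorname{adj}(z-Y)\|\ge e^{-n^{9/10}}\big(c_1\rho\sqrt{j/n}\big)^{j}\,\|\Lambda^{n-j}(z-A)\|.\tag{2.4}$$

**Proposition 2.10.** *Let $\|Y\|\le4$ and $\varsigma=\varsigma(Y)>0$. Let $p$ be monic of degree $n$, and assume*
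$$|p(z)-\chi_Y(z)|\le\beta\|\operatorname{adj}(z-Y)\|\quad\text{for }|z|\le6,\qquad\beta\le c(\varsigma/n)^4.$$
*Then there is $Y'$ with $\chi_{Y'}=p$, $\|Y'-Y\|\le C\beta(n/\varsigma)^3$, and $\|\operatorname{adj}(z-Y')\|\ge\frac12\|\operatorname{adj}(z-Y)\|$ for all $z$.*

### 2.3. Comments on the scope of the result

The function $\delta(\epsilon)$ comes from a compactness argument, and we give no rate for it. The nilpotent matrix is complex even if $A$ is real. Its order of nilpotency may grow with $n$. Accordingly, Corollary 2.6 concerns direct sums of nilpotent matrices of arbitrary orders. The form of Williams's question that requires a common bound on these orders is not settled here.

Section 3 proves Theorem 2.2 from a regularization statement and a statement about matrices with prescribed eigenvalues. These are proved in Sections 4 and 5, respectively.

## 3. Proof of Theorem 2.2

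We first replace the test functions in (1.2) by more convenient ones. The following lemma is proved in Section 3.3.

**Lemma 3.1.** *Let $U\subset\{|z|<4\}$ be open and $0<\epsilon\le1/10$. Below, $f$ is any continuous subharmonic function on $U^\epsilon$.*

*(a) There is a smooth $g$ on $U$ with $f\le g\le M_\epsilon f$ and $\Delta g\ge c\epsilon|\nabla g|$, where $c$ is absolute.*

*(b) There are $0<h<\epsilon$ and continuous subharmonic functions $f_1,\dots,f_L$ on $U^{5h}$, independent of $f$, such that for suitable $a_i=a_i(f)\ge0$,*
$$f\le\sum_ia_if_i,\qquad\sum_ia_iM_hf_i\le M_\epsilon f\qquad\text{on }U.$$

### 3.1. Necessity of the Jensen condition

Let $N$ be nilpotent with $\|A-N\|=d(A)\le c\epsilon^3$, and put $B_t=N+t(A-N)$. Clearly $0\in\sigma_\epsilon(A)$. Given $f$, take $g$ from Lemma 3.1(a), with $U$ a small neighbourhood of $\sigma_\epsilon(A)$.

Let $\tau$ be a fixed smooth probability density, rescaled to be supported in $[\epsilon/2,3\epsilon/4]$. Set $\psi_t=\int\phi_{B_t,s}\,\tau(s)\,ds$. Let $m(z)$ be the number of singular values of $z-A$ that are at most $7\epsilon/8$.

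Write $X=z-B_t=\sum s_au_av_a^*$ and $\vartheta(s^2)=\int_0^s\tau$. Then $\partial_t\psi_t=-\operatorname{Re}\operatorname{Tr}R(A-N)$, where $R=\vartheta(X^*X)X^{-1}$ extends smoothly to all $z$. Since $\bar\partial(X^*X)=X$,
$$\bar\partial R=\sum_{a,b}\frac{\vartheta(s_a^2)-\vartheta(s_b^2)}{s_a^2-s_b^2}\,(v_a^*u_b)\,v_au_b^*.$$
The divided difference is $O(\epsilon^{-2})$, and it vanishes unless $\min(s_a,s_b)\le3\epsilon/4$. There are at most $m(z)$ such small singular values. Cauchy–Schwarz in the other index gives $|\bar\partial\operatorname{Tr}R(A-N)|\le C\epsilon^{-2}d(A)\,m(z)$. After one integration by parts,
$$\Big|\int g\,\Delta\psi_1-\int g\,\Delta\psi_0\Big|\le C\epsilon^{-2}d(A)\int|\nabla g|\,m.\tag{3.1}$$
On the other hand, $\phi_{A,\epsilon}-\psi_1\ge m\log(8/7)$. Therefore
$$\int g\,d\mu_{A,\epsilon}-\int g\,\Delta\psi_1\ge c'\epsilon\int|\nabla g|\,m,$$
and this dominates (3.1) if $c$ is small. By (2.1) applied to $N$, we have $\int g\,\Delta\psi_0\ge ng(0)$. Hence
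$$\int M_\epsilon f\,d\mu_{A,\epsilon}\ge\int g\,d\mu_{A,\epsilon}\ge ng(0)\ge nf(0),$$
which proves (i). ∎

### 3.2. Sufficiency of the Jensen condition

The first input converts $\mu_{A,\eta}$ into true eigenvalues with a bounded error.

**Proposition 3.2.** *Let $V\Subset U$ be bounded open sets and $h,\eta_0>0$. Let $g_1,\dots,g_L$ be smooth and subharmonic on $U^{2h}$, and put $\Sigma_i=\operatorname{supp}\nabla g_i$. There are $\eta\in(0,\eta_0)$ and $\beta,c,C>0$ with the following property. For every matrix $A$ with $\sigma_{\eta_0}(A)\subset V$ there is $B$ with $\|B-A\|\le\eta_0$ such that, for all $i$,*
$$\int M_hg_i\,d\mu_{B,0}\ge\int g_i\,d\mu_{A,\eta}+c\Big(\mu_{A,0}(\Sigma_i^\beta)+\int_{\Sigma_i^\beta}u_{A,\eta}\Big)-C.\tag{3.2}$$

The second input uses nothing but the eigenvalues. In it, $\epsilon_0$ and $C$ are absolute constants.

**Proposition 3.3.** *Let $K$ be a compact connected subset of the closed unit disc with $0\in K\ne\{0\}$. Let $\mathcal X\subset K$ be finite and $0<\epsilon\le\epsilon_0$. Let $\mathcal C\subset\mathbb R_+^{\mathcal X}$ be a polyhedral cone such that*
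$$\sum_{x\in\mathcal X}m(x)\big(M_\epsilon f(x)-f(0)\big)\ge0\tag{3.3}$$
*for all $m\in\mathcal C$ and all continuous subharmonic $f$ on $K^{2\epsilon}$. Then there is a finite set $Z\subset K$ with the following property. If $\|A\|\le3/2$ and $\mu_{A,0}=\sum_{z\in Z}\delta_z+\sum_xm(x)\delta_x$ for some $m\in\mathcal C$, then $d(A)\le C\epsilon$.*

*Proof of Theorem 2.2(ii).* Let $A_k$ be contractions of sizes $n_k$ that satisfy $J(\delta_k)$, with $\delta_k\to0$. It suffices to show that $d(A_k)\to0$ along a subsequence.

**Step 1. The limiting pseudospectrum.** Along a subsequence, the $1$-Lipschitz functions $s_{n_k}(z-A_k)$ converge locally uniformly. Let $K$ be the zero set of the limit. Then $0\in K$, and every neighbourhood of $K$ contains $\sigma_\eta(A_k)$ for some $\eta>0$ and all large $k$.

The set $K$ is connected. Otherwise write $K=K_0\sqcup K_1$ with both parts compact, $0\in K_0$ and $K_1\neq\emptyset$. Test $J(\delta_k)$ with the function equal to $0$ near $K_0$ and to $-1$ near $K_1$. By (2.1), $A_k$ has no eigenvalue in a fixed neighbourhood of $K_1$. The maximum principle then bounds its resolvent on $K_1$, contradicting $K_1\subset K$.

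If $K=\{0\}$, the spectral radii tend to zero and the Schur form gives $d(A_k)\to0$. From now on assume $K\ne\{0\}$. Then $K$ has no isolated points.

**Step 2. Finitely many inequalities.** Fix a small $\epsilon$, put $U=K^\epsilon$, and take $h,f_1,\dots,f_L$ from Lemma 3.1(b). The functions $g_i=(M_{h/8}f_i)*\theta_{h/8}$ are smooth and subharmonic on $U^{4h}$, and
$$M_{h/8}f_i\le g_i\le M_{h/4}f_i.$$
If $\Sigma_i\cap K=\emptyset$, then $g_i$ is constant near $K$. Choose a neighbourhood $V\subset K^{h/8}$ of $K$ on which all such $g_i$ are constant. Then choose $\eta_0\le\epsilon$ with $\sigma_{2\eta_0}(A_k)\subset V$ for large $k$. By $J(\delta_k)$ and (2.1), for each fixed $0<\eta\le\eta_0$ and all large $k$,
$$\int g_i\,d\mu_{A_k,\eta}\ge n_kf_i(0).\tag{3.4}$$

Let $\mathcal X\subset K$ be a finite $h/8$-net, and put
$$\mathcal C=\Big\{m\in\mathbb R_+^{\mathcal X}:\ \sum_xm(x)\big(M_hf_i(x)-f_i(0)\big)\ge0\ \text{ for all }i\Big\}.$$
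This cone is polyhedral, and it satisfies (3.3) by Lemma 3.1(b). Let $Z$ be the set provided by Proposition 3.3.

**Step 3. Creating the eigenvalues in $Z$.** For $z\in Z$ choose unit vectors $v_{k,z}$ with $(A_k-z)v_{k,z}\to0$. Applying the Lagrange polynomials of $Z$ to $A_k$ shows that these vectors are linearly independent, uniformly in $k$. Hence a perturbation of norm $o(1)$, vanishing on the orthogonal complement of their span, makes them exact eigenvectors. We obtain
$$\widetilde A_k=\begin{pmatrix}D_k&*\\0&A_k'\end{pmatrix},$$
where $D_k$ has spectrum $Z$ and $A_k'$ is a compression of $A_k$ of size $n_k'=n_k-|Z|$.

For large $k$ we have $\sigma_{\eta_0}(A_k')\subset\sigma_{\eta_0}(\widetilde A_k)\subset V$. Since $\|A_k-0\oplus A_k'\|_1\le2|Z|$, inequality (2.2) shows that $\phi_{A_k,\eta}-\phi_{A_k',\eta}$ is locally bounded, uniformly in $k$. So (3.4) gives
$$\int g_i\,d\mu_{A_k',\eta}\ge n_k'f_i(0)-C(\eta).\tag{3.5}$$

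**Step 4. Regularization.** Apply Proposition 3.2 to $A_k'$, with $h/4$ in place of $h$. This yields $\eta$, $\beta$ and matrices $B_k$ with spectrum in $V$. We claim that for large $k$ and all $i$,
$$\int M_{h/2}f_i\,d\mu_{B_k,0}\ge n_k'f_i(0).\tag{3.6}$$
If $\Sigma_i\cap K=\emptyset$, this holds because $M_{h/2}f_i\ge g_i=g_i(0)\ge f_i(0)$ on $V$.

Otherwise, by (3.2) and (3.5), it suffices to show that the bracket in (3.2), evaluated at $A_k'$, tends to infinity. Suppose that it is bounded along a subsequence. Passing to a further subsequence, the eigenvalues of $A_k'$ in $\Sigma_i^\beta$ accumulate only at a finite set. Away from this set, $\log_+(\eta\|(z-A_k')^{-1}\|)$ is subharmonic and has bounded integrals, so it is locally bounded in $\Sigma_i^\beta$. The resolvent of $D_k$ is locally bounded away from $Z$. Hence the resolvents of $\widetilde A_k$, and thus those of $A_k$, stay bounded at all but finitely many points of $\Sigma_i^\beta$. Then $K\cap\Sigma_i^\beta$ is finite and nonempty, which contradicts Step 1. This proves (3.6).

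Finally, move each eigenvalue of $B_k$ by at most $h/4$ to a point of $\mathcal X$. By (3.6), the vector of multiplicities lies in $\mathcal C$. Insert the resulting matrix in place of $A_k'$ in $\widetilde A_k$. Proposition 3.3 gives $\limsup_kd(A_k)\le C\epsilon$ with $C$ absolute, and $\epsilon$ was arbitrary. ∎

### 3.3. Proof of some lemmas and of the corollaries

*Proof of Lemma 3.1.* Put $\varrho(z)=\frac\epsilon2e^{|z|^2-25}$. On $|z|\le5$ this function is $1$-Lipschitz and lies between $c\epsilon$ and $\epsilon/2$. Define $F(z)=M_{\varrho(z)}f(z)$ on $U^{\epsilon/2}$. We claim that for $z\in U^{\epsilon/4}$, $r\le\epsilon/10$ and $t=c_0\epsilon r^2$, with $c_0$ small and absolute,
$$M_tF(z)\le\int\min_{|w|\le t}F(z+\zeta+w)\,d\omega_r(\zeta).\tag{3.7}$$

The left side equals $f(z+w_0)$ for some $|w_0|\le\varrho(z)+2t$. The holomorphic map $\Phi(\zeta)=z+\zeta+w_0e^{2\bar z\zeta}$ satisfies
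$$|\Phi(\zeta)-z-\zeta|\le\big(1+2t/\varrho(z)\big)\,\varrho(z+\zeta)\,e^{-|\zeta|^2}.$$
Thus $\Phi$ maps $|\zeta|\le r$ into $U^\epsilon$. For $|\zeta|=r$ the last bound is at most $\varrho(z+\zeta)-2t$, so $f(\Phi(\zeta))\le F(z+\zeta+w)$ for all $|w|\le t$. The sub-mean inequality for $f\circ\Phi$ gives (3.7).

(a) Put $g=F*\theta_{\epsilon/4}$. Then $f\le g\le M_\epsilon f$ on $U$. By (3.7), $g(z+w)\le g*\omega_r(z)$ for $|w|\le c_0\epsilon r^2$. Letting $r\to0$ gives $\Delta g\ge c\epsilon|\nabla g|$.

(b) Take $r=\epsilon/100$ and $h=t/3$, and tile the plane by half-open squares of diameter $h$. Consider the functions $G$ that are defined and constant on each square meeting $U^{10r}$, and that satisfy
$$M_{2h}G(x)\le\int\min_{|w|\le h}G(x+\zeta+w)\,d\omega_r(\zeta)$$
at the centre $x$ of every square meeting $U^{5r}$. As functions of the finitely many values of $G$, the left side is convex and piecewise linear, and the right side is concave and piecewise linear. So these $G$ form a polyhedral cone. Let $G_1,\dots,G_L$ generate it. Each $G_i$ satisfies $M_hG_i\le G_i*\omega_r$ on $U^{5r}$.

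Let $\Theta(z)=\frac2{\pi r^2}\log_+(r/|z|)$. This is a probability density, and $\Delta\Theta$ is a positive multiple of $\omega_r-\delta_0$. Hence $f_i:=G_i*\Theta$ is continuous and subharmonic on $U^{5r}$, and $M_hf_i\le G_i*\omega_r*\Theta$ on $U$.

Given $f$, let $G$ equal on each square the value of $F$ at its centre. By (3.7), $G=\sum a_iG_i$ with $a_i\ge0$. Moreover $f\le G\le M_{\epsilon/2+h}f$. Therefore, on $U$,
$$f\le G*\Theta=\sum a_if_i,\qquad\sum a_iM_hf_i\le G*\omega_r*\Theta\le M_\epsilon f.\qquad∎$$

**Lemma 3.4.** *Let $m$ be a finitely supported probability measure. Let the compact set $F$ contain $0$ and the closed $\epsilon$-neighbourhood of $\operatorname{supp}m$. If $\int M_\epsilon f\,dm\ge f(0)$ for all continuous $f$ subharmonic near $F$, then $W_\infty(m,\nu)\le\epsilon$ for some Jensen measure $\nu$ for $F$.*

*Proof.* The measures $\nu$ with $W_\infty(m,\nu)\le\epsilon$ form a compact convex set, on which $\max_\nu\int f\,d\nu=\int M_\epsilon f\,dm$. By the minimax theorem, one such $\nu$ satisfies $\int f\,d\nu\ge f(0)$ for all $f$. Now take $f=\log\max(|z-\cdot|,t)$ with $t\downarrow0$, and $f=-\log|z-\cdot|$ for $z\notin F$. ∎

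**Lemma 3.5.** *Let $\nu$ be a probability measure with compact support $S$, and let $\epsilon>0$. There is a weak neighbourhood of $\nu$ with the following property. Suppose that two $d$-point configurations in $S^\epsilon$ have empirical measures in this neighbourhood, and have equally many points in each component of $S^\epsilon$. Then they can be matched so that no point moves by more than $10\epsilon$.*

*Proof.* There are finitely many components. In each component $V$, choose a finite $\epsilon$-net of $S\cap V$. Partition $V$ into $\nu$-continuity sets $V_x$, indexed by the net, such that $V_x$ contains a neighbourhood of $x$ and lies within $3\epsilon$ of $x$. Then $\nu(V_x)>0$. If the weak neighbourhood is small, both configurations have $(\nu(V_x)\pm\gamma)d$ points in $V_x$, with $\gamma$ as small as we wish.

The graph joining net points at distance at most $4\epsilon$ is connected. Equalize the counts by passing points along a spanning tree. Each edge carries $O(\gamma d)$ points, so for small $\gamma$ no point has to cross two edges. ∎

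*Proof of Corollary 2.4.* Let $\nu$ be the given Jensen measure, and let $f$ be continuous and subharmonic near $\sigma_{2\delta}(A)$. Then $M_\delta f$ is subharmonic near $\sigma_\delta(A)$, so
$$\int M_\delta f\,d\mu_{A,\delta}\ge\int M_\delta f\,d\mu_{A,0}\ge n\int f\,d\nu\ge nf(0).$$
Thus $J(\delta)$ holds. If $A$ is normal, then $\mu_{A,\epsilon}=\mu_{A,0}*\omega_\epsilon$. In this case $J(\epsilon)$ implies $\int M_{2\epsilon}f\,d\mu_{A,0}\ge nf(0)$, and Lemma 3.4 applies. ∎

*Proof of Corollary 2.5.* Almost surely, $\|X_n\|\to2$ and the spectral radius has limit superior at most $1$ [2, Chapter 5]. Moreover, the eigenvalue distribution converges weakly to the uniform law on the unit disc [20]. Lemma 3.5, applied with a deterministic equidistributed configuration, upgrades this to convergence in $W_\infty$. In particular, for each $\delta>0$ the disc eventually lies in $\sigma_\delta(X_n)$. The uniform law is a Jensen measure for the disc, so Corollary 2.4 applies to $X_n/3$. ∎

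## 4. Regularization with a bounded error: Proof of Proposition 3.2

We first lift the small singular values at finitely many points, while keeping finitely many linear statistics from decreasing by more than a constant.

**Lemma 4.1.** *Let $G_1,\dots,G_L\in C_c^2(\mathbb C)$ be real and subharmonic on an open set $V$. Let $x_1,\dots,x_N\in\mathbb C$ and $\eta>0$, and assume $\sigma_{5N\eta}(A)\subset V$. Then there is $B$ with $\|B-A\|\le4N\eta$ such that, for all $i,j$,*
$$\int G_i\,d\mu_{B,0}\ge\int G_i\,d\mu_{A,0}-C,\qquad\phi_{B,0}(x_j)\ge\phi_{A,\eta}(x_j)-C.$$
*Here $C$ depends only on $L$, $N$ and $\max_i\int|\Delta G_i|$.*

*Proof.* Consider the $q=L+2N$ functions of $B$ given by
$$\int G_i\,d\mu_{B,0}=\int\phi_{B,0}\,\Delta G_i,\qquad\phi_{B,0}(x_j),\qquad\phi_{B,\eta}(x_j).$$
Call them $F_1,\dots,F_q$. They are plurisubharmonic on the ball $\|B-A\|<5N\eta$. For the first type, this holds because $\phi_{B,0}(z)$ is pluriharmonic in $B$ when $z\notin V$.

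We treat the points $x=x_j$ one after another. It suffices to change the current matrix $B$ by at most $4\eta$ so that all singular values of $x-B$ become at least $\eta$, while each $F_l$ decreases by at most $C$. Indeed, $\phi_{B,0}(x)=\phi_{B,\eta}(x)$ after this step. Functions that equal $-\infty$ at the current matrix can be ignored.

Write $x-B=\sum s_au_av_a^*$, and put
$$B(\zeta)=B-\sum_{a:\,s_a<\eta}(\zeta_a-s_a)u_av_a^*,\qquad|\zeta_a|\le\eta.$$
We claim that for some $\zeta$ we have $F_l(B(\zeta))\ge F_l(B)$ for all $l$, while $|\zeta_a|=\eta$ for all but at most $2q$ indices.

Suppose first that the $F_l$ are smooth and strictly plurisubharmonic in $\zeta$. Maximize $\sum_lF_l$ over the compact set where no $F_l$ is below its initial value. If more than $2q$ coordinates of the maximizer were interior, the $2q$ homogeneous equations
$$\sum_a\partial_aF_l\,\xi_a=0,\qquad\sum_{a,b}\partial_a\partial_bF_l\,\xi_a\xi_b=0$$
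would have a nonzero complex solution $\xi$ supported on these coordinates. Every $F_l$ would then increase along $\zeta+t\xi$ for small $t$, contradicting maximality. In general, mollify each $F_l$, add a small multiple of $|\zeta|^2$, and pass to the limit by upper semicontinuity. This proves the claim.

Now add $2\eta e^{i\alpha}$ to each exceptional coordinate in turn. This is a rank one change. It multiplies the characteristic polynomial by $1+e^{i\alpha}r(z)$, where $r$ is rational and $|r|<1$ outside $V$. For uniformly distributed $\alpha$ and any $r\in\mathbb C$,
$$\mathbf E\,\big|\log|1+e^{i\alpha}r|-\log_+|r|\big|\le C.$$
Since $\log_+|r|\ge0$ is supported in $V$, the negative parts of the increments of the first two types of functions have expectation at most $C$. Functions of the third type change by at most $2$, by (2.2). So for some $\alpha$, every $F_l$ decreases by at most $C$. After at most $2q$ such changes, all singular values of $x-B$ are at least $\eta$. ∎

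The next lemma provides the room needed to replace an area integral by a finite sum.

**Lemma 4.2.** *In the setting of Proposition 3.2, let $g=g_i$ and $\Sigma=\Sigma_i$. There is $v\in C^2(\mathbb C)$, subharmonic on $U$, such that $0\le v\le M_hg-g$ on $U$, and such that $v>0$ and $\Delta v>0$ on $\Sigma\cap\overline V$.*

*Proof.* Put $\rho=h/4$ and fix $z_0\in\Sigma\cap\overline V$. The component $D$ of $\Sigma^\rho$ containing $z_0$ is not contained in $U^\rho$. If it were, $\nabla g$ would have compact support in $D$, so $\int_D\Delta g=0$. Then $g$ would be harmonic in $D$, hence constant there, contradicting $z_0\in\Sigma$.

Consequently there are points $z_1,\dots,z_l\in D$ with $|z_{j+1}-z_j|=\rho/2$ for $0\le j<l$ and $\operatorname{dist}(z_l,U)\ge\rho/2$. The function $b(z)=(1-|z|^2/\rho^2)_+^{25}$ has $\Delta b>0$ for $\rho/5<|z|<\rho$. The closed disc of radius $\rho/5$ about $z_j$ lies in this annulus about $z_{j+1}$. Hence for large $T$ the function $\sum_jT^jb(z-z_j)$ is subharmonic on $U$. It is positive at $z_0$, and so is its Laplacian.

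By compactness, a finite sum of such functions has these properties at every point of $\Sigma\cap\overline V$. This sum is supported in $\overline{\Sigma^{2\rho}}$. On $\overline{\Sigma^{2\rho}}\cap\overline U$ the continuous function $M_hg-g$ is positive, by the maximum principle. So a small multiple of the sum is the required $v$. ∎

*Proof of Proposition 3.2.* We drop the index $i$ and put $G=g+v$. Choose $c>0$ and a continuous cutoff $0\le\kappa\le1$ that equals $1$ near $\Sigma\cap\overline V$ and has compact support in $U\cap\{v>2c,\ \Delta v>2c\}$. Put $w=\kappa\,(\Delta g+c)$. For small $\beta$,
$$w\ge\Delta g+c\mathbf 1_{\Sigma^\beta},\qquad v\ge2c\mathbf 1_{\Sigma^\beta}\qquad\text{on }V.\tag{4.1}$$

The function $b_r=\theta_r*\log|\cdot|-\log|\cdot|$ is nonnegative, is supported in $|z|\le r$, and has integral $O(r^2)$. For a lattice $\Gamma=y+t(\mathbb Z+i\mathbb Z)$ put
$$W=\sum_{x\in\Gamma}t^2w(x)\,\theta_r(\cdot-x).$$
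Choose first $r$ and then $t$ so small that, for every shift $y$, we have $w*b_r\le v/2$ and $W\le\Delta G$ on $U$. The average over $y$ of
$$I(y)=\sum_{x\in\Gamma}t^2w(x)\big(\phi_{A,\eta}(x)-\theta_r*\phi_{A,0}(x)\big)$$
equals $\int wu_{A,\eta}-\int w*b_r\,d\mu_{A,0}$. Fix a shift $y=y_i$ for which $I(y)$ is at least this average.

The function $G-W*\log|\cdot|$ is subharmonic on $U$. Cut it off outside a neighbourhood of $\overline V$. Apply Lemma 4.1 to these $L$ functions and to the points of the $L$ lattices that lie in $U$. The number $N$ of these points is bounded independently of $A$ and $\eta$, so we may fix $\eta$ in advance with $5N\eta\le\eta_0$. Since $\theta_r*\phi_{B,0}\ge\phi_{B,0}$, we obtain
$$\int G\,d\mu_{B,0}\ge\int G\,d\mu_{A,0}+\int W(\phi_{B,0}-\phi_{A,0})-C\ge\int G\,d\mu_{A,0}+I(y)-C.$$
The right side is at least $\int(g+v/2)\,d\mu_{A,0}+\int wu_{A,\eta}-C$. Now (3.2) follows from (4.1), (2.1) and $G\le M_hg$. ∎

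## 5. Collapsing the spectrum: Proof of Proposition 3.3

Call a probability measure $\nu$ on $|z|\le2$ *admissible* if $P_\nu$ is continuous and $u_\nu\ge0$. Put $S=\operatorname{supp}\nu$ and $O=\{u_\nu>0\}$. By the maximum and minimum principles, $O$ is a bounded connected open set containing $0$, and $\partial O\subset S\subset\overline O$. Hence
$$H:=\overline O\setminus S^\epsilon$$
is a compact subset of $O$. It is the region that the eigenvalues have to cross although $\nu$ has no mass nearby.

### 5.1. One batch of eigenvalues

**Lemma 5.1.** *Let $\nu$ be admissible, $0<\epsilon\le\epsilon_0$ and $\gamma>0$. There are $d_0$ and a weak neighbourhood $\mathcal U$ of $\nu$ with the following property. Let*
$$B=\begin{pmatrix}N&*\\0&T\end{pmatrix},\qquad\|B\|\le2.$$
*Assume that $T$ has size $d\ge d_0$, spectrum in $S$, and empirical eigenvalue distribution in $\mathcal U$. Assume that $N$ is nilpotent of size at most $3d$, with $\|(z-N)^{-1}\|\ge e^{\gamma d/3}$ on $H\setminus\{0\}$. If $H=\emptyset$, the block $N$ may be absent.*

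*Then there are a perturbation $E$ of the block $T$ and a nilpotent matrix $N'$ such that $\|E\|\le C\epsilon$ and $\|N'-B-E\|\le C/d$, with $C$ absolute, and*
$$\|(z-N')^{-1}\|\ge e^{d(u_\nu(z)-\gamma)},\qquad0<|z|\le2.\tag{5.1}$$

*Proof.* It suffices to consider a sequence of such matrices with $d\to\infty$ and eigenvalue distributions tending to $\nu$. Write $P=P_\nu$, $u=u_\nu$ and $q=\chi_T$. Then $d^{-1}\log|q|\to P$ in $L^1_{\rm loc}$, and uniformly outside $S^\epsilon$. Since $P$ is continuous, we also have $d^{-1}\log|q|\le P+o(1)$ uniformly on compact sets.

*Step 1: moving the eigenvalues.* Choose a small $a\in(0,\gamma/2)$ such that $u\ge2a$ on $H$ and $\{u=a\}$ has area zero. Put
$$Q(z)=\frac{z^d+e^{-ad}q(z)}{1+e^{-ad}},\qquad P_a=\max(P-a,\log|z|).$$
Then $d^{-1}\log|Q|\to P_a$ locally in measure, and hence in $L^1_{\rm loc}$ by subharmonicity. So the distribution of the zeros of $Q$ tends to $\Delta P_a$. This measure is weakly close to $\nu$ when $a$ is small, because $|P_a-P|\le a$.

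The complement of $S^\epsilon$ is the disjoint union of $H$ and a closed set outside $\overline O$. On $H$ the term $e^{-ad}q$ dominates $z^d$ exponentially. On the other set, $z^d$ dominates. So all zeros of $Q$ lie in $S^\epsilon$.

The function $q/z^d$ has a holomorphic logarithm outside the connected set $\overline O$, which contains all its zeros and poles. Thus $Q/q$ has a continuous logarithm on $\mathbb C\setminus S^\epsilon$. By the argument principle, $Q$ and $q$ have equally many zeros in each component of $S^\epsilon$. By Lemma 3.5, after a perturbation of $T$ of norm at most $10\epsilon$ we may assume $\chi_T=Q$. We record that
$$|Q(z)-z^d|\le e^{d(P(z)-a+o(1))},\qquad|z|\le6.\tag{5.2}$$

*Step 2: enlarging the resolvent.* Order the Schur form of $T$ so that the eigenvalues in each square of an $\epsilon$-grid form one diagonal block. To each block of size $m\ge\sqrt d$, apply Proposition 2.9 with $\rho=4\epsilon/c_1$. The adjugate of the new block at $z$ has norm at least
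$$e^{-m^{9/10}}\prod_\lambda\max(|z-\lambda|,2\epsilon),$$
where $\lambda$ runs over the eigenvalues of that block. To see this, use (2.4) with $j=0$ if no $\lambda$ is within $2\epsilon$ of $z$. Otherwise all $\lambda$ are within $4\epsilon$ of $z$, and we use $j=m$.

Let $T'$ be the resulting matrix and $E$ the total perturbation so far. Apply (2.3), using $\Lambda^0$ for the blocks of size less than $\sqrt d$. For some $j_0=O(\sqrt d)$ we get
$$\|\Lambda^{d-j_0}(z-T')\|\ge e^{-o(d)}\prod_{Q(\lambda)=0}\max(|z-\lambda|,2\epsilon)=e^{d(P_a*\omega_{2\epsilon}(z)-o(1))},$$
uniformly for $|z|\le6$.

Let $n$ be the size of $B$. Apply Proposition 2.9 to $B+E$ with $\rho=1/n$, and use (2.3) and (2.4) with $j=j_0$ and $j=j_0+1$. We obtain $Y$ with $\chi_Y=z^{n-d}Q$, $\|Y-B-E\|\le C/d$, $\varsigma(Y)\ge n^{-C}$ and
$$\|\operatorname{adj}(z-Y)\|\ge|z|^{n-d}\exp\Big(d\big(P_a*\omega_{2\epsilon}(z)+\tfrac\gamma3\mathbf 1_H(z)-o(1)\big)\Big),\qquad|z|\le6.\tag{5.3}$$

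*Step 3: solving the equations.* Everywhere we have $P_a*\omega_{2\epsilon}\ge P_a\ge P-a$. We check that the rate in (5.3) exceeds $P-a$ by a positive constant on each of three sets that cover the plane.

- On $H$, the margin is at least $\gamma/3$.
- Outside $O$, we have $P_a=P$, so the margin is at least $a$.
- On $\overline{S^\epsilon}$, the margin is at least $\min(P*\omega_{2\epsilon}-P)$. This is positive because $\nu$ charges the open $2\epsilon$-disc about each point of this compact set.

With (5.2), this gives $|\chi_Y(z)-z^n|\le e^{-cd}\|\operatorname{adj}(z-Y)\|$ for $|z|\le6$ and large $d$. Proposition 2.10 yields a nilpotent $N'$ that is exponentially close to $Y$ and satisfies (5.3) as well. Dividing by $|z|^n$ gives (5.1). ∎

### 5.2. Iteration over the batches

*Proof of Proposition 3.3.* Let $m_1,\dots,m_J$ be probability vectors that generate $\mathcal C$. Apply Lemma 3.4 with $F=\overline{K^{2\epsilon}}$, and convolve with $\theta_\epsilon$. This gives admissible measures $\nu_j$ with $W_\infty(m_j,\nu_j)\le2\epsilon$. Denote their associated sets by $S_j,O_j,H_j$. Then $\overline{O_j}\subset\overline{K^{3\epsilon}}$.

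Choose a smoothly bounded domain $\Omega$ with $\overline{K^{3\epsilon}}\subset\Omega\subset K^{4\epsilon}$. Let $\mathcal G$ be its Green function with pole at $0$, extended by zero. Then
$$\Delta(\mathcal G-1+e^{-\mathcal G})=\nu_*-\delta_0,\qquad d\nu_*=\tfrac1{2\pi}e^{-\mathcal G}|\nabla\mathcal G|^2\,d^2z.$$
Thus $\nu_*$ is admissible, with $O_*=\Omega$, $S_*=\overline\Omega$ and $H_*=\emptyset$. Choose $\gamma>0$ such that $u_{\nu_j}\ge2\gamma$ and $u_{\nu_*}\ge2\gamma$ on $H_j$, for all $j$.

*Choice of $Z$.* A *batch of type $j$ and weight $t$* is a multiset on $\mathcal X$ whose multiplicities differ from $tm_j$ by at most $1$. Its points can be moved by at most $2\epsilon$ into $S_j$ so that the empirical measure tends to $\nu_j$ as $t\to\infty$. A *seed of size $d$* is a fixed $d$-point configuration in $\Omega$, chosen so that the empirical measures tend to $\nu_*$ as $d\to\infty$.

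Fix an integer $t_0\ge1/\epsilon$, much larger than $|\mathcal X|$, such that seeds of size $t_0$ and displaced batches of weight at least $t_0$ meet the assumptions on $T$ in Lemma 5.1. Put $R=J(t_0+|\mathcal X|)$. Then fix $t_1$ such that a seed of size $t_1$, together with any $R$ or fewer points of $K$, also meets these assumptions for $\nu_*$.

Take $J$ seeds of size $t_0$ and one of size $t_1$. For each of their points choose a point of $K$ within $5\epsilon$ of it. Since $K$ has no isolated points, all these choices can be distinct. They form the set $Z$.

*Grouping the eigenvalues.* Let $A$ be as in the statement, with $m=\sum_j\tau_jm_j$ and $\tau_j\ge0$. Move the eigenvalues in $Z$ to the seed points. For each $j$, form a group consisting of one seed of size $t_0$ and, if $\tau_j\ge t_0$, the multiset $\lfloor\tau_jm_j\rfloor$. At most $R$ eigenvalues remain. Together with the seed of size $t_1$, they form a last group.

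If $\tau_j\ge t_0$, write $\tau_j=2^lt$ with $t\in[t_0,2t_0)$. Split $\lfloor\tau_jm_j\rfloor$ into the batches
$$\lfloor tm_j\rfloor,\qquad\lfloor2^itm_j\rfloor-\lfloor2^{i-1}tm_j\rfloor\quad(1\le i\le l),$$
and displace each batch into $S_j$. All these displacements together cost at most $5\epsilon$. Order the Schur form by groups. Within each group, put the seed first and then the batches in the listed order. It suffices to make the diagonal block of every group nilpotent.

*The induction.* Since $H_*=\emptyset$, Lemma 5.1 makes the last group and each of the other seeds nilpotent. By (5.1), the resolvent of the new $j$-th seed block is at least $e^{\gamma t_0}$ on $H_j\setminus\{0\}$.

Now adjoin the batches of group $j$ one at a time. When a batch of size $d$ is adjoined, the nilpotent block built so far has size at most $3d$. The preceding seed or batch had size at least $d/3$. By (5.1) and the choice of $\gamma$, the resolvent of the nilpotent block is therefore at least $e^{\gamma d/3}$ on $H_j\setminus\{0\}$. So Lemma 5.1 applies again, and the induction continues.

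The perturbations $E$ act on different diagonal blocks, so their sum has norm at most $C\epsilon$. Within one group, the remaining corrections have total norm at most $\sum C/d\le C/t_0\le C\epsilon$. In particular, all intermediate matrices have norm at most $2$ if $\epsilon_0$ is small. Different groups occupy different diagonal blocks. Hence $d(A)\le C\epsilon$. ∎

## Appendix: Proofs of Propositions 2.9 and 2.10

We first show that every point of an isospectral set is close to a quantitatively non-derogatory point of that set.

**Lemma A.1.** *Let $n\ge n_0$, $\|Y_0\|\le8$ and $0<t\le1$. There is $Y$ with $\chi_Y=\chi_{Y_0}$, $\|Y-Y_0\|_F\le t$ and $\varsigma(Y)\ge c(t/n)^6$.*

*Proof.* Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues. For an isospectral $Y$ and a permutation $\pi$, put $\Pi_{\pi,k}(Y)=\prod_{i\le k}(Y-\lambda_{\pi(i)})$ and
$$\Gamma(Y)=\frac1{n!}\sum_\pi\sum_{k=1}^{n-1}\log\|\Lambda^{n-k}\Pi_{\pi,k}(Y)\|_F^2.$$
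If $Y$ has an eigenspace of dimension at least two, then $\Gamma(Y)=-\infty$. Otherwise $\Pi_{\pi,k}(Y)$ has rank $n-k$, and for each $\pi$ the ranges of these matrices form a complete $Y$-invariant flag. For $\|Y\|\le9$ we have $\Gamma(Y)\le Cn^3$.

Put $Y_0$ in upper triangular form and let $\mathsf J$ be the upper shift. The polynomial $s\mapsto\Lambda^{n-k}\Pi_{\pi,k}(Y_0+s\mathsf J)$ has leading coefficient $\Lambda^{n-k}\mathsf J^k$, which has norm one. Averaging over $|s|=t/(2n)$, we find an isospectral $Y_1=Y_0+s\mathsf J$ with $\Gamma(Y_1)\ge-Cn^3\log(n/t)$.

Let $a=(n/t)^3$. Maximize $\Gamma(Y)-a^2\|Y-Y_1\|_F^2$ over the isospectral matrices with $\|Y-Y_1\|_F\le t/2$. By the two bounds on $\Gamma$, a maximizer $Y$ lies in the interior of this ball and has $\Gamma(Y)>-\infty$.

Fix a matrix $\zeta$, and apply $\partial_w\partial_{\bar w}$ at $w=0$ along the curve $e^{w\zeta}Ye^{-w\zeta}$. The operator $\Lambda^{n-k}\Pi_{\pi,k}$ has rank one. So its term in $\Gamma$ is a sum of two subharmonic functions of $w$, one for the range and one for the kernel. The first contributes $\|(1-\mathsf Q)\zeta\mathsf Q\|_F^2$, where $\mathsf Q$ is the orthogonal projection onto the range of $\Pi_{\pi,k}$. Let $L_\pi(\zeta)$ be the strictly lower triangular part of $\zeta$ in an orthonormal basis adapted to the flag. Maximality gives
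$$\frac1{n!}\sum_\pi\|L_\pi(\zeta)\|_F^2\le a^2\|[\zeta,Y]\|_F^2.\tag{A.1}$$

Let $\zeta$ be orthogonal to the commutant of $Y$. Then $\zeta^*=[\zeta',Y]$ for some $\zeta'$. Put $L=L_\pi(\zeta)$ and $L'=L_\pi(\zeta')$. The matrices $Y$, $\zeta-L$ and $\zeta'-L'$ are upper triangular, so $\operatorname{Tr}Y[\zeta-L,\zeta'-L']=0$. Expanding this identity,
$$\|\zeta\|_F^2=\operatorname{Tr}Y[\zeta,\zeta']=\operatorname{Tr}L[\zeta',Y]-\operatorname{Tr}L'[\zeta,Y]-\operatorname{Tr}Y[L,L'].$$
Averaging over $\pi$ and using (A.1) gives $\|\zeta\|_F\le Ca^2\|[\zeta,Y]\|_F$. The commutant of $Y$ has dimension $n$. So all but $n$ singular values of the map $[\,\cdot\,,Y]$ are at least $ca^{-2}$.

For any $z$, the matrix $Y$ is within $s_{n-1}(z-Y)$ of a matrix with an eigenspace of dimension at least two. The commutant of that matrix has dimension greater than $n$. Hence $2s_{n-1}(z-Y)\ge ca^{-2}$. ∎

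*Proof of Proposition 2.9.* Let $G$ have i.i.d. complex Gaussian entries of variance $1/n$. Put $X=A+\rho G$ and $\eta=\rho n^{-1/3}$. With probability $1-o(1)$, we have $\|G\|\le3$ and the following two statements hold for all $|z|\le6$. For each of them it suffices to consider a net of polynomial size.

*(a) At most $Cn^{2/3}$ singular values of $z-X$ lie below $2\eta$.* Keep only the first $n-m$ columns, where $m=\lceil n^{2/3}\rceil$. Each has distance at least $c\rho\sqrt{m/n}$ from the span of the others, except with probability $e^{-cm}$. The sum of the inverse squares of these distances equals $\sum s_i^{-2}$ for the rectangular matrix [20, Lemma A.4]. So at most $C\eta^2n^2/(\rho^2m)$ of its singular values lie below $3\eta$. Interlacing gives (a).

*(b) $\phi_{X,\eta}(z)\ge\mathbf E\log|\det(z-X)|-\sqrt n$.* By (2.2), $\phi_{X,\eta}(z)$ is an $n^{5/6}$-Lipschitz function of $G$ in the Frobenius norm. So (b) follows from Gaussian concentration and $\phi_{X,\eta}\ge\phi_{X,0}$.

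To estimate the mean, pass to the singular bases of $z-A$. By subharmonicity, the mean does not increase when we set to zero all entries of $G$ outside the $j\times j$ corner $G_j$ that belongs to the $j$ smallest singular values. Next, multiplying these $j$ singular values by a common phase does not change the mean, so setting them to zero does not increase it. Hence
$$\mathbf E\log|\det(z-X)|\ge\log\|\Lambda^{n-j}(z-A)\|+\mathbf E\log|\det\rho G_j|.$$
The variable $n^j|\det G_j|^2$ is distributed as a product of independent Gamma variables with parameters $1,\dots,j$. So the last term is at least $j\log(c_1\rho\sqrt{j/n})$.

Apply Theorem 2.8 to the $n$ coefficients of $\chi_{A+\rho G}-\chi_A$. With probability at least $3/4$, there is $Y_0$ with $\chi_{Y_0}=\chi_A$ and $\|Y_0-X\|_F\le2\rho$. Fix $G$ with all the above properties, and take $Y$ from Lemma A.1 with $t=\rho$. Then $\|Y-X\|_F\le3\rho$ and $\varsigma(Y)\ge n^{-C}$.

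By (2.2), $\phi_{Y,\eta}\ge\phi_{X,\eta}-3n^{5/6}$. By (a) and Mirsky's inequality, at most $Cn^{2/3}$ singular values of $z-Y$ lie below $\eta$. All singular values except the smallest are at least $n^{-C}$. Therefore
$$\log\|\operatorname{adj}(z-Y)\|\ge\phi_{Y,\eta}(z)-Cn^{2/3}\log n.$$
Together with (b), this proves (2.4). ∎

*Proof of Proposition 2.10.* Let $\|X-Y\|\le\varsigma/(2n)$, and put $\mathsf A(z)=\operatorname{adj}(z-X)$. Comparing the top $n-1$ singular values shows that $s_{n-1}(z-X)\ge\varsigma/2$, and that $\|\mathsf A(z)\|$ is within a factor $2$ of $\|\operatorname{adj}(z-Y)\|$. The same comparison for nearby $z$, combined with Cauchy's estimate, gives $\|\mathsf A'\|_F\le Cn^{3/2}\varsigma^{-1}\|\mathsf A\|_F$.

We claim that for every polynomial $Q$ of degree less than $n$, and every linear functional $\ell$ on such polynomials,
$$|\ell(Q)|\le C(n/\varsigma)^3\,\|\ell(\mathsf A)\|_F\,\sup_{|z|\le6}\frac{|Q(z)|}{\|\mathsf A(z)\|_F}.\tag{A.2}$$
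Here $\ell$ acts on $\mathsf A$ entrywise.

Every $\ell$ has the form $\ell(Q)=\frac1{2\pi i}\oint_{|z|=6}rQ/\chi_X\,dz$ for some polynomial $r$. Then $\mathsf Z:=\ell(\mathsf A)=r(X)$, and $\mathsf P(z)=(r(z)-\mathsf Z)(z-X)^{-1}$ is a matrix polynomial. Put
$$\alpha(z)=\frac{\operatorname{Tr}\mathsf A^*\mathsf P}{\|\mathsf A\|_F^2},\qquad\mathsf P^\perp=\mathsf P-\alpha\mathsf A,\qquad\text{so that}\qquad\bar\partial\alpha=\frac{\operatorname{Tr}(\mathsf A')^*\mathsf P^\perp}{\|\mathsf A\|_F^2}.$$

To bound $\mathsf P^\perp$, write $z-X=\sum s_au_av_a^*$. Choose $\alpha'$ such that $\widetilde{\mathsf P}=\mathsf P-\alpha'\mathsf A$ has $v_n^*\widetilde{\mathsf P}u_n=0$. With the scalar $r'=r(z)-\alpha'\chi_X(z)$, we have $(z-X)\widetilde{\mathsf P}=\widetilde{\mathsf P}(z-X)=r'-\mathsf Z$. In coordinates,
$$s_a\,v_a^*\widetilde{\mathsf P}u_b=u_a^*(r'-\mathsf Z)u_b,\qquad s_b\,v_a^*\widetilde{\mathsf P}u_b=v_a^*(r'-\mathsf Z)v_b.$$
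The case $a=b=n$ gives $|r'|\le\|\mathsf Z\|$. The other cases then give $|v_a^*\widetilde{\mathsf P}u_b|\le4\|\mathsf Z\|/\varsigma$. Hence $\|\mathsf P^\perp\|_F\le\|\widetilde{\mathsf P}\|_F\le4n\|\mathsf Z\|/\varsigma$, and
$$|\bar\partial\alpha|\le C(n/\varsigma)^3\|\mathsf Z\|/\|\mathsf A\|_F.$$

On $|z|=6$ we have $\mathsf P=(r/\chi_X)\mathsf A-\mathsf Z(z-X)^{-1}$, so $|r/\chi_X-\alpha|\le\|\mathsf Z\|_F/\|\mathsf A\|_F$ there. By Stokes' formula,
$$\ell(Q)=\frac1{2\pi i}\oint_{|z|=6}\Big(\frac r{\chi_X}-\alpha\Big)Q\,dz+\frac1\pi\int_{|z|\le6}Q\,\bar\partial\alpha,$$
and (A.2) follows.

The differential of $X\mapsto\chi_X$ is $\xi\mapsto-\operatorname{Tr}\xi\mathsf A$. By (A.2) and duality, it maps onto the polynomials of degree less than $n$. Moreover, the preimage $\xi(X)$ of $p-\chi_Y$ with least Frobenius norm satisfies $\|\xi(X)\|_F\le C\beta(n/\varsigma)^3$, and it depends smoothly on $X$.

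Solve $\dot X_t=\xi(X_t)$ with $X_0=Y$. By the assumption on $\beta$, the solution stays in the ball $\|X-Y\|\le\varsigma/(2n)$ up to time $1$. Along it, $\chi_{X_t}=\chi_Y+t(p-\chi_Y)$. So $Y'=X_1$ has the required properties. ∎

## References

[1] C. Apostol, C. Foiaş and D. Voiculescu, On the norm-closure of nilpotents. II, *Rev. Roumaine Math. Pures Appl.* 19 (1974).

[2] Z. Bai and J. W. Silverstein, *Spectral Analysis of Large Dimensional Random Matrices*, 2nd ed., Springer, 2010.

[3] J. Beck and T. Fiala, "Integer-making" theorems, *Discrete Appl. Math.* 3 (1981).

[4] L. G. Brown, Lidskii's theorem in the type II case, in *Geometric Methods in Operator Algebras (Kyoto, 1983)*, Longman, 1986.

[5] L. A. Caffarelli, A Harnack inequality approach to the regularity of free boundaries. Part I, *Rev. Mat. Iberoamericana* 3 (1987).

[6] B. J. Cole and T. J. Ransford, Jensen measures and harmonic measures, *J. Reine Angew. Math.* 541 (2001).

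[7] V. L. Girko, The circular law, *Teor. Veroyatnost. i Primenen.* 29 (1984).

[8] D. Hadwin, Triangular truncation and normal limits of nilpotent operators, *Proc. Amer. Math. Soc.* 123 (1995).

[9] P. R. Halmos, Ten problems in Hilbert space, *Bull. Amer. Math. Soc.* 76 (1970).

[10] D. A. Herrero, Normal limits of nilpotent operators, *Indiana Univ. Math. J.* 23 (1974).

[11] D. A. Herrero, A trace obstruction to approximation by block diagonal nilpotents, *Amer. J. Math.* 108 (1986).

[12] D. A. Herrero, *Approximation of Hilbert Space Operators*, Vol. I, 2nd ed., Pitman Res. Notes Math. Ser. 224, 1989.

[13] L. Hörmander, Generators for some rings of analytic functions, *Bull. Amer. Math. Soc.* 73 (1967).

[14] W. Kahan, Every $n\times n$ matrix $Z$ with real spectrum satisfies $\|Z-Z^*\|\le\|Z+Z^*\|(\log_2n+0.038)$, *Proc. Amer. Math. Soc.* 39 (1973).

[15] B. Klartag, Eldan's stochastic localization and tubular neighborhoods of complex-analytic sets, *J. Geom. Anal.* 28 (2018); arXiv:1702.02315.

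[16] G. W. MacDonald, Distance from projections to nilpotents, *Canad. J. Math.* 47 (1995).

[17] M. Mori, On the distance from a matrix to nilpotents, arXiv:2307.04463.

[18] P. Skoufranis, Normal limits of nilpotent operators in $C^*$-algebras, *J. Operator Theory* 72 (2014).

[19] P. Śniady, Random regularization of Brown spectral measure, *J. Funct. Anal.* 193 (2002).

[20] T. Tao and V. Vu, Random matrices: universality of ESDs and the circular law, with an appendix by M. Krishnapur, *Ann. Probab.* 38 (2010).

[21] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra*, Princeton University Press, 2005.

[22] *A sharp bound for nilpotent approximation in $C^*$-algebras*, preprint, arXiv:2612.27742.

[23] *Nilpotent approximation and quasinilpotent lifting in $C^*$-algebras*, preprint, arXiv:2612.28857.

[24] *Herrero's conjecture and the distance from self-adjoint matrices to nilpotents*, preprint, arXiv:2612.45082.
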